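\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The convergence threshold of a Yamabe-type flow\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
Let $(M^3,g)$ be closed and connected, let $\Psi$ be a smooth potential
with positive generalized Yamabe constant, and let $A_\Psi$ be the
regular part of its Green function. Chen and Ma proved that the
Yamabe-type flow converges from every initial value when $A_\Psi>0$.
We prove that $A_\Psi\ge0$ is necessary, and that it is sufficient if
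$\Psi>R_g$ at the zeros of $A_\Psi$. Some trajectory concentrates at any
prescribed point where $A_\Psi<0$, or where $A_\Psi=0$ and $\Psi<R_g$.
At zero mass the comparison with $R_g$ is therefore opposite to the one
in higher dimensions. For homogeneous metrics, and for all metrics near
a nonround homogeneous one, convergence from every initial value is
equivalent to $A_\Psi\ge0$. No symmetry or nondegeneracy of the potential
is assumed.
\end{abstract}

\section{Introduction}\label{introduction}

This paper concerns the long-time behavior of the Yamabe-type flow in
dimension three, the one dimension not covered by the sharp criterion of
Chen and Ma \cite{CM}. The flow is due to Ma. For $\Psi=R_g$ it is the
Yamabe flow, whose convergence was proved by Ye \cite{Ye} and Brendle
\cite{Bre}.

Let $(M^3,g)$ be a closed connected smooth Riemannian manifold with scalar
curvature $R_g$. For $\Psi\in C^\infty(M)$ put $L_\Psi=-8\Delta_g+\Psi$ and
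$$
E_\Psi(v)=\frac{\int_M(8|\nabla v|^2+\Psi v^2)}{\|v\|_6^2},
\qquad Y_\Psi(M)=\inf_{0\ne v\in H^1(M)}E_\Psi(v).
$$
We call $\Psi$ \emph{admissible} if $Y_\Psi(M)>0$, and we denote by $Y$
the Yamabe constant of the round $S^3$. The flow is
\begin{equation}\label{flow}
u_t=-u^{-4}L_\Psi u+r(t)u,\qquad r(t)=\int_MuL_\Psi u,\qquad u(0)=u_0.
\end{equation}
Initial values are always smooth and positive, with $\int_Mu_0^6=1$.
We call an admissible potential \emph{convergent} if every solution of
\eqref{flow} converges in $C^\infty(M)$ as $t\to\infty$. The Green
function $G_\Psi$ of $L_\Psi$ has the regular part, or mass,
$$
A_\Psi(y)=\lim_{x\to y}\left(G_\Psi(x,y)-\frac1{32\pi\,d_g(x,y)}\right).
$$

In dimensions $n\ge4$, convergence of the corresponding flow is equivalent
to $\Psi\le R_g$ \cite[Theorem~1.1]{CM}. In dimension three, each of
$A_\Psi>0$ and $\Psi\le R_g$ is sufficient \cite[Theorem~1.2]{CM}, but no
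necessary condition is given there. Our first result supplies the
converse and treats the zeros of the mass.

\begin{theorem}\label{main}
Let $\Psi$ be admissible.

\emph{(i)} If $A_\Psi\ge0$ on $M$ and $\Psi>R_g$ at every zero of
$A_\Psi$, then $\Psi$ is convergent.

\emph{(ii)} Suppose that $A_\Psi(y_0)<0$, or that $A_\Psi(y_0)=0$ and
$\Psi(y_0)<R_g(y_0)$. Given $\eta>0$, some initial value with
$Y<E_\Psi(u_0)<Y+\eta$ produces a solution for which
$$
r(t)\longrightarrow Y,\qquad u(t)^6\,dv_g\rightharpoonup\delta_{y_0},
\qquad \|u(t)\|_\infty\ge ct^{1/4}.
$$
When $A_\Psi(y_0)<0$, the last bound improves to $ct^{1/2}$.
\end{theorem}

Nothing is assumed about the zero set of $A_\Psi$ or its order of
vanishing. On the following manifolds the condition on $\Psi-R_g$ can be
removed, and the sign of the mass is an exact criterion. A metric is
\emph{homogeneous} if its isometry group is transitive, and
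\emph{nonround} if it is not conformally diffeomorphic to the round $S^3$.

\begin{theorem}\label{main-iff}
Let $g$ be conformal to a homogeneous metric $g_0$. Then an admissible
potential $\Psi$ is convergent if and only if $A_\Psi\ge0$ on $M$.
If $g_0$ is nonround, it has a $C^\infty$ neighborhood such that the
same equivalence holds for every metric conformal to a member of this
neighborhood, and for every admissible $\Psi$.
\end{theorem}

This applies to arbitrary potentials on the round $S^3$ and
$\mathbb{RP}^3$, Berger spheres, $S^1\times S^2$ and flat tori. For a
general metric we obtain the same threshold, with a possible exceptional
set that is nowhere dense in the threshold itself.

\begin{corollary}\label{threshold}
Let $g$ be arbitrary, and give the admissible potentials the $C^\infty$
topology. The set of convergent potentials has interior
$\{\min A_\Psi>0\}$ and closure $\{\min A_\Psi\ge0\}$. Moreover,
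Theorem~\ref{main} decides convergence on a relatively open and dense
subset of $\{\min A_\Psi=0\}$.
\end{corollary}

\begin{corollary}\label{projective}
On the unit round $\mathbb{RP}^3$, a constant $\Psi>0$ is convergent if
and only if $\Psi\le8$.
\end{corollary}

The range $0<\Psi<8$ of the last statement is in \cite{CM}.

One case remains undecided for general metrics: $A_\Psi\ge0$, and
$\Psi\ge R_g$ on the zero set of $A_\Psi$ with equality at some zero.
For the metrics in Theorem~\ref{main-iff} we show that this happens only
for the Yamabe flow on the round sphere. We have not been able to prove
that $A_\Psi\ge0$ forces $\Psi>R_g$ at the zeros of $A_\Psi$ on every
nonround manifold. That statement would extend Theorem~\ref{main-iff} to
all metrics. Applied to $\Psi=R_g-\tau$ with constants $\tau\ge0$, it
would also give the positivity of $A_{R_g}$, which is the positive mass
theorem.

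The proofs start from the energy of a projected bubble of scale
$\epsilon$ at $y$. Its excess over $Y$ is, to the order we need, a
negative multiple of
$$
c_1A_\Psi(y)\epsilon+c_2(\Psi-R_g)(y)\epsilon^2,\qquad c_1,c_2>0.
$$
On Euclidean domains an expansion of this form is due to Frank, K\"onig
and Kova\v r\'ik \cite{FKK}. Theorem~\ref{main}(i) follows by inserting
it into the convergence criterion of \cite{CM}. For concentration we
adapt the barycenter and Brouwer argument of \cite[Section~6]{CM}. That
argument uses a neighborhood of bubbles on which the energy exceeds $Y$,
and at a zero of the mass no such neighborhood need exist. We instead stop
each trajectory when its energy reaches $Y$, and show that a stopped
trajectory cannot have its barycenter at $y_0$.

Theorem~\ref{main-iff} also uses a comparison of potentials with ordered
masses, which we derive from Thomson's principle for unit flows. It was
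suggested by the maximum principle for pointwise powers of Green kernels
\cite{DMS,DDMSV}, since the linearization of the mass has kernel
$-G_\Psi^2$.

Concentrating trajectories were constructed by Kim and Musso \cite{KM}
for $n\ge5$, and by Sire, Wei and Zheng \cite{SWZ} for the Dirichlet
problem on Euclidean domains. Afeltra, Ho and Pinamonti \cite{AHP} showed
that negative mass prevents convergence of the CR Yamabe flow on Rossi
spheres near the standard one. For the stationary equation on
three-manifolds, the role of $A_\Psi>0$ in compactness goes back to Li and
Zhu \cite{LZ}.

Integrals over $M$ are taken with respect to $dv_g$. We write
$d_y=d_g(\cdot,y)$ and $q=\Psi-R_g$, and we drop the subscript $\Psi$
when the potential is fixed. The unmarked norm $\|v\|^2=\int_MvLv$ is
equivalent to the $H^1$ norm, and orthogonality refers to it.

Section~\ref{green-section} collects facts about the flow and the Green
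function. Section~\ref{source-section} expands the projected bubbles and
proves Theorem~\ref{main}(i). Section~\ref{comparison-section} proves
sufficiency in Theorem~\ref{main-iff}.
Section~\ref{concentration-section} constructs the concentrating
solutions and completes the remaining proofs.

\section{Evolution and the Green function}\label{green-section}

By \cite[Proposition~2.1]{CM}, the solution of \eqref{flow} for an
admissible potential is global, smooth and positive, and keeps
$\int_Mu^6=1$. With $\mathcal D=\int_Mu^4u_t^2$, it satisfies
\begin{equation}\label{dissipation}
r'=-2\mathcal D,\qquad \|Lu-ru^5\|_{6/5}\le\sqrt{\mathcal D}.
\end{equation}
The second relation is H\"older's inequality applied to $u^4u_t$.

The kernel $G$ is symmetric and comparable to $1/d_g$. We use Hadamard's
parametrix in odd dimensions \cite[Section~17.4]{Hor}; see also
\cite{Lud}. Near the diagonal it gives
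\begin{equation}\label{hadamard}
G(x,z)=\frac{a(x,z)}{32\pi\,d_g(x,z)}+H(x,z),
\end{equation}
where $a$ and $H$ are smooth, $H(y,y)=A(y)$, and
\begin{equation}\label{transport}
a(\exp_z\xi,z)=1+\frac1{12}\operatorname{Ric}_z(\xi,\xi)
+\left(\frac{\Psi(z)}{16}-\frac{R_g(z)}{12}\right)|\xi|^2+O(|\xi|^3).
\end{equation}
The coefficients of the parametrix solve transport equations along
geodesics. After truncation at high order, the remainder solves an
elliptic equation whose right side has any desired finite regularity.
Thus, for fixed smooth $h_1,\dots,h_k$, the function
$(y,s)\mapsto A_{\Psi+\sum s_ih_i}(y)$ is smooth for small $s$, and each
of its derivatives depends continuously on $(g,\Psi)$ in $C^\infty$.

On the diagonal, the resolvent identity reads
\begin{equation}\label{resolvent}
A_{\Psi_0}(y)-A_{\Psi_1}(y)
=\int_MG_{\Psi_0}(y,\cdot)\,G_{\Psi_1}(y,\cdot)\,(\Psi_1-\Psi_0).
\end{equation}
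Hence the mass is strictly decreasing in the potential. Its derivative
is $-\mathcal K$, where $\mathcal Kh(y)=\int_MG(y,\cdot)^2h$.

\begin{lemma}\label{variation}
The operator $\mathcal K$ is a bijection of $C^\infty(M)$. If a smooth
function $\phi$ has vanishing $1$-jet at $y_0$, there is a smooth curve
of potentials $\Psi_\tau=\Psi-\tau\mathcal K^{-1}\phi+O(\tau^2)$, defined
for small $\tau$, with
$$
|A_{\Psi_\tau}-A_\Psi-\tau\phi|\le C\tau^2d_{y_0}^2\qquad\text{on }M.
$$
\end{lemma}

\begin{proof}
By \eqref{hadamard}, $\mathcal K$ is a self-adjoint classical
pseudodifferential operator whose principal symbol is a positive multiple
of $|\xi|^{-1}$. It is therefore elliptic of index zero. For an
$L^2$-orthonormal eigenbasis $L\psi_i=\lambda_i\psi_i$ we have
$$
\int_Mh\,\mathcal Kh=\sum_{i,j}\frac1{\lambda_i\lambda_j}
\left(\int_Mh\psi_i\psi_j\right)^2>0\qquad(h\ne0).
$$
So $\mathcal K$ is injective, and hence bijective.

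Choose $h_1,\dots,h_4$ such that the $1$-jets of $\mathcal Kh_i$ at $y_0$
are linearly independent. The implicit function theorem gives smooth
$s_i(\tau)$ with $s_i(0)=0$ for which the mass of
$\Psi_\tau=\Psi-\tau\mathcal K^{-1}\phi+\sum s_i(\tau)h_i$ has the same
$1$-jet at $y_0$ as $A_\Psi$. Differentiating this condition shows that
$s_i'(0)=0$. Thus $A_{\Psi_\tau}-A_\Psi-\tau\phi$ is $O(\tau^2)$ in
$C^2(M)$ and has vanishing $1$-jet at $y_0$.
\end{proof}

\section{Convergence from the second-order gain}\label{source-section}

Let $U_\epsilon(x)=K(\epsilon/(\epsilon^2+|x|^2))^{1/2}$ on $\mathbb R^3$,
with $K=(24/Y)^{1/4}$. Then
\begin{equation}\label{newton}
\int_{\mathbb R^3}U_\epsilon^6=1,\qquad
U_\epsilon(x)=\frac Y{32\pi}\int_{\mathbb R^3}
\frac{U_\epsilon(z)^5}{|x-z|}\,dz.
\end{equation}
Fix a radial cutoff $0\le\chi\le1$ of small support that equals one near
the origin. In normal coordinates at $y$ define
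$$
b=\frac{\chi U_\epsilon}{\|\chi U_\epsilon\|_{L^6(M)}},\qquad f=b^5,
\qquad B=YL^{-1}f,\qquad \Theta(\epsilon,y)=\int_MfB-1.
$$
Put also $W=(\epsilon/(\epsilon^2+d_y^2))^{1/2}$ and
$D=\epsilon\partial_\epsilon$.

This is the family used in \cite[Section~5]{CM}. It is shown there,
without using the sign of $A$, that $B-b$ and its derivatives of order at
most two in $D$ and $\epsilon\nabla_y$ tend to zero in $H^1$, uniformly
in $y$. Clearly $\|f\|_{6/5}=1$, $f\le CW^5$ and
$\int_{\{d_y<\epsilon\}}f\ge c\sqrt\epsilon$. For this family the
criterion of Chen and Ma therefore reduces to the following statement.

\begin{proposition}[{\cite[Proposition~3.1]{CM}}]\label{criterion}
Suppose that $\Theta>0$ for all small $\epsilon$ and all $y$. Suppose
also that $\Theta\to0$ and $\|B^5-f\|_{6/5}^2=o(\Theta)$ as
$\epsilon\to0$, uniformly in $y$. Then $\Psi$ is convergent.
\end{proposition}

We write $X=O_1(Z)$ when $|X|+|DX|\le CZ$ uniformly in $y$ and small
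$\epsilon$, and use the same notation for norms. Set
$$
\omega=\omega(\epsilon,y)=|A(y)|\epsilon+\epsilon^2.
$$

\begin{lemma}\label{expansion}
There are universal constants $c_1,c_2>0$ such that
\begin{align}
\Theta&=c_1A(y)\epsilon+c_2q(y)\epsilon^2+O_1(\epsilon^{5/2}),
\label{gain}\\
B-b&=O_1\bigl(\sqrt\epsilon\,(|A(y)|+\epsilon+d_y)\bigr)
\quad\text{pointwise on }M,\label{pointwise}\\
B^5-f&=O_1(\omega)\quad\text{in }L^{6/5}(M).\label{residual}
\end{align}
\end{lemma}

\begin{proof}
Let $x,z$ be normal coordinates at $y$, and put $\varrho=|x|+|z|$. The
squared distance is smooth and vanishes to second order on the diagonal.
Up to $O(\varrho^5)$ it equals $|x-z|^2$ plus a quartic polynomial that
is linear in the curvature at $y$. Taylor's formula in $x-z$ gives
$d_g(x,z)^2=Q_{ij}(x,z)(x-z)^i(x-z)^j$. Here $Q$ is smooth,
$Q=I+O(\varrho^2)$, and the quadratic part of $Q$ is linear in the
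curvature.

With $\gamma=\chi^5\sqrt{\det g}$, formula \eqref{hadamard} becomes
\begin{equation}\label{kernel}
\gamma(x)G(x,z)\gamma(z)=\frac{P(x,z)}{32\pi|x-z|}+S(x,z)
\qquad\text{on }\mathbb R^3\times\mathbb R^3.
\end{equation}
Both $P$ and $S$ have compact support, $S$ is smooth, and $P$ is a smooth
function of $x$, $z$ and $(x-z)/|x-z|$. Dilation fixes the last variable.
Expanding along dilations gives, on all of
$\mathbb R^3\times\mathbb R^3$,
$$
P=1+P_2+O(\varrho^{5/2}),\qquad S=A(y)+S_1+O(\varrho^{3/2}).
$$
The remainders keep these bounds under $x\cdot\nabla_x+z\cdot\nabla_z$.
The term $S_1$ is linear. By \eqref{transport}, $P_2$ is
$\Psi(y)|x-z|^2/16$ plus a universal expression, homogeneous of degree
two, that is linear in the curvature at $y$.

Integrate \eqref{kernel} against $YU_\epsilon(x)^5U_\epsilon(z)^5$ and
substitute $x=\epsilon\xi$, $z=\epsilon\zeta$. By \eqref{newton} the
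constant term of $P$ contributes one. The term $S_1$ is odd and
contributes zero. The remainders contribute $O_1(\epsilon^{5/2})$, because
$|\xi|^{5/2}U_1^6$ and $|\xi|^{3/2}U_1^5$ are integrable. The curvature
part of $P_2$ yields $\epsilon^2$ times an orthogonally invariant linear
function of the curvature tensor, which must be a universal multiple of
$R_g(y)$. For the same reason,
$\|\chi U_\epsilon\|_6=1+c_0R_g(y)\epsilon^2+O_1(\epsilon^{5/2})$
with $c_0$ universal. Hence
$$
\Theta=c_1A(y)\epsilon+\bigl(c_2\Psi(y)+c_3R_g(y)\bigr)\epsilon^2
+O_1(\epsilon^{5/2}),
$$
where $c_3$ is universal and
$$
c_1=Y\left(\int U_1^5\right)^2,\qquad
c_2=\frac Y{512\pi}\iint U_1(\xi)^5|\xi-\zeta|U_1(\zeta)^5\,d\xi\,d\zeta.
$$

To find $c_3$, take the unit sphere with $\Psi=R_g=6$, where $A=0$. By
stereographic projection the function
$$
b_*=K\left(\frac{\epsilon}
{\epsilon^2\cos^2(d_y/2)+4\sin^2(d_y/2)}\right)^{1/2}
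$$
satisfies $\int b_*^6=1$ and $Lb_*=Yb_*^5$. We have $f=b_*^5(1+h)$ with
$|h|\le C(\epsilon^2+d_y^2)$, so $\int b_*^6h^2=O(\epsilon^3)$. Since
$\int b_*^6(1+h)^{6/5}=1$, also $\int b_*^6h=O(\epsilon^3)$. Using
$\|b_*^5h\|_{6/5}^2\le\int b_*^6h^2$, we obtain
$$
\Theta=2\int b_*^6h+Y\int b_*^5h\,L^{-1}(b_*^5h)=O(\epsilon^3).
$$
Thus $c_3=-c_2$, which proves \eqref{gain}.

Now let $x$ lie in a fixed ball on which $\chi=1$. Integrate
\eqref{kernel} in $z$ alone, using $|P-1|\le C\varrho^2$,
$|S|\le|A(y)|+C\varrho$ and $|DU_\epsilon|\le U_\epsilon$. Then $B-b$
and $D(B-b)$ are bounded at $x$ by a constant times
$$
\int\left(\frac{\epsilon^2+|x|^2+|z|^2}{|x-z|}
+|A(y)|+|x|+|z|\right)U_\epsilon(z)^5\,dz.
$$
Here $\int U_\epsilon^5=C\sqrt\epsilon$ and
$\int|z|U_\epsilon^5=C\epsilon^{3/2}$. The Newton potential of the radial
density $|z|^2U_\epsilon^5$ is largest at the origin, and
$(\epsilon^2+|x|^2)U_\epsilon(x)\le C\sqrt\epsilon(\epsilon+|x|)$. This
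proves \eqref{pointwise} on the ball. Outside it, $B$ and $b$ are both
$O_1(\sqrt\epsilon)$.

In particular $B$ and $b$ are $O_1(W)$. Estimate \eqref{residual} now
follows from \eqref{pointwise}, because
$\|W^4\|_{6/5}\le C\epsilon^{1/2}$ and
$\|d_yW^4\|_{6/5}\le C\epsilon^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By compactness there is $\kappa>0$ such that every point has
$A\ge\kappa$ or $q\ge\kappa$. Since $A\ge0$, formula \eqref{gain} gives
$c\omega\le\Theta\le C\omega$ for small $\epsilon$ in both cases. By
\eqref{residual}, $\|B^5-f\|_{6/5}^2\le C\omega^2\le C\epsilon\Theta$.
Proposition~\ref{criterion} applies.
\end{proof}

\section{Convergence for \texorpdfstring{$A_\Psi\ge0$}{nonnegative mass}}
\label{comparison-section}

\subsection{Comparison of two potentials}

The next result determines the sign of $\Psi_1-\Psi_0$ where two ordered
masses touch. It holds for every metric.

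\begin{proposition}\label{comparison}
Let $\Psi_0\not\equiv\Psi_1$ be admissible, with
$A_{\Psi_1}\ge A_{\Psi_0}$ on $M$. If $A_{\Psi_1}(y)=A_{\Psi_0}(y)$,
then $\Psi_1(y)>\Psi_0(y)$.
\end{proposition}

\begin{proof}
Write $A_i=A_{\Psi_i}$, $\Gamma_i=8G_{\Psi_i}$ and
$\varphi_i=\Gamma_i(\cdot,y)$. The function
$\mu=\varphi_0^2/\varphi_1^2$ extends continuously to $M$ with
$\mu(y)=1$. We first derive a nonlocal inequality for $\mu$.

For $x\ne y$ put
$$
v_i=\frac{\Gamma_i(\cdot,x)}{\varphi_i(x)\varphi_i},\qquad
X_i=\varphi_i^2\nabla v_i.
$$
The field $X_i$ is divergence free away from $x$ and $y$. In normal polar
coordinates $(\rho,\theta)$ at $x$, formula \eqref{hadamard} gives
\begin{align*}
v_j&=\varphi_j(x)^{-2}\left(\frac1{4\pi\rho}+8A_j(x)+\ell_j(\theta)
+O(\rho)\right),\\
-\langle X_i,\partial_\rho\rangle\,d\sigma
&=\frac1{4\pi}\bigl(1+\rho\,\tilde\ell_i(\theta)+O(\rho^2)\bigr)\,d\theta,
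\end{align*}
where $\ell_j,\tilde\ell_i$ are linear and $d\sigma$ is the area element
of $\{d_x=\rho\}$. Near $y$ we have $v_j=O(d_y)$ and $X_i=O(d_y^{-2})$,
so that point contributes no boundary term. The divergence theorem yields
$$
\int_{\{d_x>\rho\}}\langle X_i,\nabla v_j\rangle
=\varphi_j(x)^{-2}\left(\frac1{4\pi\rho}+8A_j(x)\right)+O(\rho)
\qquad(i,j\in\{0,1\}).
$$
Now integrate
$$
0\le\varphi_1^{-2}|X_0-X_1|^2
=\mu\langle X_0,\nabla v_0\rangle-2\langle X_0,\nabla v_1\rangle
+\langle X_1,\nabla v_1\rangle
$$
over $\{d_x>\rho\}$, and write $\mu=\mu(x)+(\mu-\mu(x))$. The terms of
order $1/\rho$ cancel. After multiplication by $\varphi_0(x)^2$ we get
\begin{equation}\label{nonlocal}
\liminf_{\rho\to0}\int_{\{d_x>\rho\}}(\mu-\mu(x))\,k_x
\ge8\mu(x)(A_1-A_0)(x)\ge0,
\end{equation}
where
$$
k_x=\varphi_0^2\left|\nabla\frac{\Gamma_0(\cdot,x)}{\varphi_0}\right|^2
=\bigl|\nabla\Gamma_0(\cdot,x)
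-\Gamma_0(\cdot,x)\nabla\log\varphi_0\bigr|^2.
$$

The kernel $k_x$ is nonnegative, and it is positive near $x$. If $\mu$
attains its maximum at some $x\ne y$, then \eqref{nonlocal} makes it
constant near $x$. Since $M\setminus\{y\}$ is connected, this would give
$\mu\equiv1$ and $\Psi_0\equiv\Psi_1$. Therefore
$$
\nu:=1-\mu>0\qquad\text{on }M\setminus\{y\}.
$$

Suppose now that $\Psi_1(y)\le\Psi_0(y)$. By \eqref{hadamard}, $\nu$ is
smooth in the polar coordinates $(d_y,\theta)$ at $y$, up to $d_y=0$.
Since $A_1(y)=A_0(y)$, formula \eqref{transport} gives
$$
\nu=\left(\frac{(\Psi_1-\Psi_0)(y)}8+\ell(\theta)\right)d_y^2
+h(\theta)d_y^3+O(d_y^4)
$$
with $\ell$ linear. Positivity of $\nu$ forces the quadratic term to
vanish, and then $h\ge0$.

Take $x=\exp_y(s\xi)$ with $|\xi|=1$ and $s>0$ small, and let
$\Omega=\{d_x<s/2\}$. We have $|\nabla\log\varphi_0|\le C/d_y$. Hence
$k_x=(4\pi d_x^2)^{-2}(1+O(d_x/s))$ on $\Omega$, and
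$$
\int_{M\setminus\Omega}k_x
\le C\int_{M\setminus\Omega}(d_x^{-4}+d_x^{-2}d_y^{-2})\le\frac Cs.
$$
On $\Omega$, expand $\nu$ about $x$ in normal coordinates. Its linear
term is odd, so it cancels against the leading part of $k_x$. Thus
\eqref{nonlocal} implies
\begin{equation}\label{hopf}
s^{-2}\int_{M\setminus\Omega}\nu k_x
\le Cs^{-3}\sup_\Omega\bigl(\nu+s|\nabla\nu|+s^2|\nabla^2\nu|\bigr).
\end{equation}
The right side is bounded as $s\to0$, and it is $O(s)$ if $h\equiv0$.

Away from $y$ we have the pointwise limit
$$
s^{-2}k_x\longrightarrow
k=\varphi_0^2\left|\nabla
\frac{\partial_\xi\Gamma_0(\cdot,y)}{\varphi_0}\right|^2,
$$
where $\partial_\xi$ acts on the pole. In normal coordinates $z$ at $y$
the quotient has leading term $\xi\cdot z/|z|^2$, whose gradient has
length $|z|^{-2}$. So $k\ge c\,d_y^{-6}$ near $y$. Fatou's lemma in
\eqref{hopf} gives $\int_M\nu k<\infty$. Since $d_y^{-3}$ is not
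integrable, $h\equiv0$. A second application of Fatou's lemma now gives
$\int_M\nu k=0$, which contradicts $\nu>0$.
\end{proof}

\subsection{Homogeneous metrics and their neighbors}

\begin{proof}[Proof of sufficiency in Theorem \ref{main-iff}]
Replacing $(g,\Psi,u)$ by
$(\varphi^4g,\varphi^{-5}L_\Psi\varphi,u/\varphi)$ preserves
\eqref{flow} and multiplies the mass by $\varphi^{-2}$. We may therefore
choose the representative of the conformal class.

First let $g=g_0$. For a constant potential $\lambda>0$, the mass
$A_\lambda$ is constant on $M$. Let $0=\sigma_0<\sigma_1\le\cdots$ be the
eigenvalues of $-8\Delta_g$. Averaging \eqref{resolvent} over $y$ gives
$$
\frac{dA_\lambda}{d\lambda}
=-\frac1{\operatorname{Vol}(M)}\sum_k(\sigma_k+\lambda)^{-2}.
$$
The sum is at least $\lambda^{-2}$, and by Weyl's law it is at least
$c\lambda^{-1/2}$ for $\lambda\ge1$. Thus $A_\lambda$ decreases from
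$+\infty$ to $-\infty$, and it vanishes at exactly one $\lambda_0>0$.

If $g_0$ is nonround, then $\lambda_0>R_{g_0}$. This is clear when the
constant $R_{g_0}$ is nonpositive. Otherwise it follows from
$A_{R_{g_0}}>0$, which is the positive mass theorem \cite{SY,LP}. In the
round conformal class, $\lambda_0=R_{g_0}$.

Let $A_\Psi\ge0$. By Proposition~\ref{comparison}, either
$\Psi\equiv\lambda_0$, or $\Psi>\lambda_0\ge R_{g_0}$ at every zero of
$A_\Psi$. So Theorem~\ref{main}(i) applies, except for the Yamabe flow in
the round conformal class. That flow converges by \cite{Ye}.

Now let $g_0$ be nonround. We claim that for every $g$ close to $g_0$ and
every $y\in M$ there is an admissible $\Phi$ such that, in the metric $g$,
\begin{equation}\label{barrier}
\Phi>R_g,\qquad A_\Phi\le0,\qquad A_\Phi(y)=0.
\end{equation}
Fix $y_0\in M$. Apply Lemma~\ref{variation} to $(g_0,\lambda_0)$, with
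$\phi(y_0)=0$, $\phi\le-d_{y_0}^2$ and a small $\tau>0$. This gives
$\Phi_0>R_{g_0}$ whose mass vanishes at $y_0$ and is at most
$-c\,d_{y_0}^2$. Choose $h_1,\dots,h_4$ for $\Phi_0$ as in the proof of
that lemma.

For $(g,y)$ near $(g_0,y_0)$, the implicit function theorem with
continuous parameters gives small $s_i$ such that the mass of
$\Phi=\Phi_0+\sum s_ih_i$ in the metric $g$ has vanishing $1$-jet at $y$.
This mass is $C^2$-close to that of $(g_0,\Phi_0)$. It is therefore
concave on a fixed coordinate ball about $y_0$ and negative outside that
ball. This proves \eqref{barrier} near $(g_0,y_0)$, and the claim follows
by compactness of $M$.

If $A_\Psi\ge0$ and $A_\Psi(y)=0$, then \eqref{barrier} and
Proposition~\ref{comparison} give $\Psi(y)\ge\Phi(y)>R_g(y)$.
Theorem~\ref{main}(i) again applies.
\end{proof}

\section{Concentration at a prescribed point}\label{concentration-section}

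Let $\beta=\beta_{\epsilon,y}=B/\|B\|_6$, a smooth positive function, and
put $J=E(\beta)-Y$. Denote by $\mathcal T_{\epsilon,y}$ the span of
$\beta$ and its first derivatives in $\epsilon$ and $y$. The functional
$E$ is homogeneous of degree zero. Its first three derivatives are
uniformly bounded on $H^1$ balls of a fixed small radius about these
bubbles. When $\|v\|_6=1$,
\begin{equation}\label{gradient}
E'(v)=2\bigl(Lv-E(v)v^5\bigr).
\end{equation}

\begin{lemma}\label{bubble}
Uniformly in $y$, for small $\epsilon$,
\begin{gather}
J=-Y\bigl(c_1A(y)\epsilon+c_2q(y)\epsilon^2\bigr)
+O_1(\sqrt\epsilon\,\omega),\label{excess}\\
\|E'(\beta)\|_{H^{-1}}+\|E''(\beta)[D\beta,\cdot]\|_{H^{-1}}\le C\omega,
\label{almost-critical}\\
E''(\beta)[w,w]\ge\|w\|^2\qquad(w\perp\mathcal T_{\epsilon,y}).
\label{coercive}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|B\|^2=Y(1+\Theta)$. Expand $B^6$ about $b^6$, and use
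\eqref{pointwise} with $\int W^4\le C\epsilon$ and
$\int d_y^2W^4\le C\epsilon^2$. This gives
$\int B^6=1+6\Theta+O_1(\epsilon\omega)$. Hence
$J=-Y\Theta+O_1(\epsilon\omega)$, and \eqref{excess} follows from
\eqref{gain}. These expansions, \eqref{residual} and \eqref{gradient}
show that $E'(\beta)=O_1(\omega)$ in $L^{6/5}$, which implies
\eqref{almost-critical}.

For $w\perp\beta$, direct differentiation gives
$$
\tfrac12E''(\beta)[w,w]=\|w\|^2-5E(\beta)\int\beta^4w^2
+8E(\beta)\left(\int\beta^5w\right)^2.
$$
Let $\epsilon_j\to0$, and take $w_j\perp\mathcal T_{\epsilon_j,y_j}$ of
norm one with weak limit $w_\infty$. Rellich's theorem gives
$8\int|\nabla(w_j-w_\infty)|^2\le1+o(1)$. Rescale at $y_j$ by
$\epsilon_j$ and pass to a weak limit $v\in\dot H^1(\mathbb R^3)$. The
fixed function $w_\infty$ does not contribute to this limit, so
$8\int|\nabla v|^2\le1$. Also $v$ is orthogonal to $U_1$ and to its
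dilation and translation derivatives. The spectral gap on the sphere
\cite{BE} gives $5Y\int U_1^4v^2\le3/7$. The rescaled $L^{3/2}$ tails of
$\beta^4$ are uniformly small, so
$\int\beta^4w_j^2\to\int U_1^4v^2$. Since $3/7<1/2$, this proves
\eqref{coercive}.
\end{proof}

For the rest of the section, $y_0$ satisfies one of the two hypotheses of
Theorem~\ref{main}(ii). Fix a smooth map $F:M\to\mathbb R^3$ that
coincides near $y_0$ with normal coordinates centered there.

\begin{proposition}\label{static}
There are $\delta,C>0$ with the following property. Let $u>0$ be smooth,
with $\int u^6=1$ and
\begin{equation}\label{tube}
e:=E(u)-Y\le\delta,\qquad\int d_{y_0}u^6\le\delta.
\end{equation}
Put $\mathcal R=\|Lu-E(u)u^5\|_{6/5}$ and
$\mathcal V=\min_y\int d_y^2u^6$.

\emph{(a)} If $e\ge0$, then $e+\mathcal V\le C\mathcal R$.

\emph{(b)} If $A(y_0)<0$, then $e>0$ and $\mathcal V\le Ce^2$.

\emph{(c)} If $\int Fu^6=0$, then $e>0$.
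\end{proposition}

\begin{proof}
In this proof $o(1)$ refers to $\delta\to0$. We first show that
\begin{equation}\label{modulation}
u=\alpha(\beta_{\epsilon,y}+w),\quad w\perp\mathcal T_{\epsilon,y},
\qquad|\alpha-1|+\epsilon+d_g(y,y_0)+\|w\|=o(1).
\end{equation}
Consider a sequence $u_j$ satisfying \eqref{tube} with $\delta_j\to0$.
It is bounded in $H^1$, and $u_j^6\,dv_g\rightharpoonup\delta_{y_0}$.
Hence $u_j\to0$ in $L^2$ and $8\int|\nabla u_j|^2\le Y+o(1)$. Choose
cutoffs $\chi_j$ at $y_0$ whose supports shrink so slowly that
$\|\chi_ju_j\|_6\to1$ and $\|u_j\nabla\chi_j\|_2\to0$. By the sharp
Euclidean Sobolev inequality, $\chi_ju_j$ is an optimizing sequence in
normal coordinates, and $(1-\chi_j)u_j\to0$ in $H^1$. Optimizing sequences
approach the set of extremals in $\dot H^1$ \cite{BE}. Thus
$\|u_j-\beta_{\epsilon_j,y_j}\|\to0$ for some $\epsilon_j\to0$ and
$y_j\to y_0$.

Minimize $\|u_j-\alpha\beta_{\epsilon,y}\|$ subject to
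$|\alpha-1|\le1/2$, $|\log(\epsilon/\epsilon_j)|\le1$ and
$d_g(y,y_j)\le\epsilon_j$. Distinct parameters give distinct Euclidean
extremals, so the minimizer is interior for large $j$, and
$\alpha\to1$. Its first-order conditions prove \eqref{modulation}.

By homogeneity and \eqref{gradient},
$\|E'(\beta+w)\|_{H^{-1}}\le C\mathcal R$. Apply Taylor's formula at
$\beta$ to $E(\beta+w)$, to $E'(\beta+w)[w]$ and to
$E'(\beta+w)[D\beta]$. Lemma~\ref{bubble} gives, respectively,
\begin{gather}
J-C\omega^2+c\|w\|^2\le e\le J+C\omega^2+C\|w\|^2,\label{energy}\\
\|w\|\le C(\mathcal R+\omega),\qquad
|DJ|\le C(\mathcal R+\omega^2+\|w\|^2).\label{derivatives}
\end{gather}
Since $\beta\le CW$, we also have
\begin{equation}\label{variance}
\mathcal V\le C(\epsilon^2+\|w\|^6).
\end{equation}

With $J_-=\max(-J,0)$, we claim that
\begin{equation}\label{scale}
\omega\le C(|DJ|+J_-).
\end{equation}
If $A(y_0)<0$, then $DJ\ge c\epsilon$ by \eqref{excess}, and the claim
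follows. If $q(y_0)<0$, the mass cancels in the difference
$$
DJ-J=Yc_2|q(y)|\epsilon^2+o(\omega).
$$
Thus $\epsilon^2\le C(|DJ|+J_-)+o(\omega)$. The expansion of $DJ$ also
gives $|A(y)|\epsilon\le C(|DJ|+\epsilon^2)+o(\omega)$. These two bounds
prove \eqref{scale}.

If $e\ge0$, then $J_-\le C(\omega^2+\|w\|^2)$ by \eqref{energy}. Together
with \eqref{derivatives} and \eqref{scale}, this gives
$$
\omega+\|w\|\le C(\mathcal R+\omega^2+\|w\|^2).
$$
For small $\delta$ the squares can be absorbed, so
$\omega+\|w\|\le C\mathcal R$. Since $|J|+\epsilon^2\le C\omega$, part
(a) follows from \eqref{energy} and \eqref{variance}.

If $A(y_0)<0$, then \eqref{excess} and \eqref{energy} give
$e\ge c(\epsilon+\|w\|^2)$. With \eqref{variance} this proves (b).

It remains to prove (c) when $A(y_0)=0$ and $q(y_0)<0$. Write
$u=\alpha(b+\tilde w)$. By \eqref{pointwise},
$\|\tilde w\|_6\le C(\sqrt\epsilon+\|w\|)$. Radial symmetry of $b$ gives
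$\int(F-F(y))b^6=O(\epsilon^2)$, and $\|d_yb^5\|_{6/5}\le C\epsilon$.
The hypothesis of (c) therefore implies
$$
d_g(y,y_0)=\left|\int(F-F(y))u^6\right|
\le C\bigl(\epsilon^2+\epsilon\|\tilde w\|_6+\|\tilde w\|_6^6\bigr)
=o(\epsilon)+O(\|w\|^6).
$$
Since $A$ is smooth and vanishes at $y_0$, it follows that
$|A(y)|\epsilon=o(\epsilon^2+\|w\|^2)$. Now \eqref{excess} and
\eqref{energy} give $e\ge c(\epsilon^2+\|w\|^2)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Decrease $\delta$ so that $F$ is the normal coordinate map on
$\{d_{y_0}\le\delta\}$. Use $F$ to identify
$\mathcal B=\{d_{y_0}\le\delta/2\}$ with a Euclidean ball. For
$z\in\mathcal B$ and a small $\sigma>0$, let $u_z$ be the solution with
initial value $\beta_{\sigma,z}$. Put $e(t)=r(t)-Y$ and
$$
T(z)=\inf\{t\ge0:e(t)\le0\}\in[0,\infty].
$$
Initially $|e(0)|\le C\sigma$ and $\int d_zu_z(0)^6\le C\sigma$. All
constants below are independent of $z$ and $\sigma$.

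As long as $t<T(z)$ and \eqref{tube} holds, Proposition~\ref{static}(a)
and \eqref{dissipation} give
\begin{equation}\label{dynamic}
e+\mathcal V\le C\sqrt{\mathcal D},\qquad e'=-2\mathcal D\le-ce^2.
\end{equation}
Let $\phi$ be $1$-Lipschitz, and let $y$ attain the minimum in
$\mathcal V$. Since $\int u^5u_t=0$,
$$
\left|\frac d{dt}\int\phi u^6\right|
=6\left|\int(\phi-\phi(y))u^5u_t\right|
\le6\sqrt{\mathcal V\mathcal D}\le C\mathcal D^{3/4}
\le\frac{C\mathcal D}{\sqrt e}=-C\frac d{dt}\sqrt e.
$$
Integration gives
\begin{equation}\label{length}
\left|\int\phi\,u_z(t_2)^6-\int\phi\,u_z(t_1)^6\right|
\le C\sqrt{e(t_1)}\qquad(t_1\le t_2).
\end{equation}
Taking $\phi=d_{y_0}$, we find
$\int d_{y_0}u_z^6\le\delta/2+C\sqrt\sigma<\delta$ for small $\sigma$.
The energy is nonincreasing. So \eqref{tube} persists for all $t<T(z)$,
and also at $T(z)$ when that time is finite. By \eqref{dynamic},
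$e(t)\le C/(1+t)$ on $[0,T(z))$.

Define $\Xi(z)=\int Fu_z(T(z))^6$. When $T(z)=\infty$ this means the limit
as $t\to\infty$, which exists by \eqref{length}. We have
$|\Xi(z)-z|\le C\sqrt\sigma$.

The map $\Xi$ is continuous. Indeed, for $\tau>0$ let $T_\tau(z)$ be the
first time at which $e\le\tau$. This time is bounded uniformly in $z$.
It is continuous in $z$, because $e'<0$ wherever $e>0$ and solutions
depend continuously on their data over bounded time intervals. Hence
$z\mapsto\int Fu_z(T_\tau(z))^6$ is continuous. By \eqref{length} it
differs from $\Xi$ by at most $C\sqrt\tau$.

For small $\sigma$, the map $z\mapsto z-\Xi(z)$ sends $\mathcal B$ into
itself. Brouwer's theorem provides $z$ with $\Xi(z)=0$. If $T(z)$ were
finite, then $u_z(T(z))$ would satisfy \eqref{tube}, $\int Fu^6=0$ and
$e\le0$. This contradicts Proposition~\ref{static}(c). Thus
$T(z)=\infty$, and $u=u_z$ satisfies $0<e(t)\le C/(1+t)$ for all $t$.
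We may take $\sigma$ so small that $e(0)<\eta$.

By \eqref{length}, the measures $u(t)^6\,dv_g$ converge weakly. Since
$\mathcal D$ is integrable in time, \eqref{dynamic} gives
$\mathcal V\to0$ along a sequence of times tending to infinity. The limit
is therefore a Dirac mass at some $y_\infty$, with
$d_g(y_\infty,y_0)\le\delta$ and $F(y_\infty)=0$. Hence $y_\infty=y_0$.

Letting $t_2\to\infty$ in \eqref{length} gives
$\int d_{y_0}u(t)^6\le Ct^{-1/2}$. A ball of radius $Ct^{-1/2}$ thus
carries half of the measure $u(t)^6\,dv_g$, and so
$\|u(t)\|_\infty^6\ge ct^{3/2}$. If $A(y_0)<0$, then
Proposition~\ref{static}(b) provides such a ball of radius $C/t$, and
$\|u(t)\|_\infty^6\ge ct^3$.
\end{proof}

This also proves necessity in Theorem~\ref{main-iff}, and so completes
the proof of that theorem.

\begin{proof}[Proof of Corollary \ref{threshold}]
The number $\min A_\Psi$ is continuous in $\Psi$. By Theorem~\ref{main},
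$\Psi$ is convergent when this number is positive, and is not convergent
when it is negative. If it is zero, then \eqref{resolvent} makes it
positive for $\Psi-\tau$ and negative for $\Psi+\tau$, for small constants
$\tau>0$. This identifies the interior and the closure.

Within $\{\min A_\Psi=0\}$, Theorem~\ref{main} applies whenever $q$ does
not vanish on $\{A_\Psi=0\}$. This condition is open by compactness. To
prove density, let $A_\Psi\ge0$ vanish at $y_0$. We claim that some smooth
$\phi$ satisfies $\phi(y_0)=0$, $\phi\ge d_{y_0}^2$ and
$(\mathcal K^{-1}\phi)(y_0)\ne0$. The functions with the first two
properties span those with vanishing $1$-jet at $y_0$. If the claim
failed, there would be $s\in\mathbb R$ and $\xi\in T_{y_0}M$ such that
$$
h(y_0)=s\,\mathcal Kh(y_0)+\partial_\xi\mathcal Kh(y_0)
\qquad\text{for all }h\in C^\infty(M).
$$
Then $(s+\partial_\xi)\bigl(G(\cdot,y_0)^2\bigr)=0$ away from $y_0$, with
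the derivative taken in the pole. The singularity in \eqref{hadamard}
forces $\xi=0$ and then $s=0$, which is absurd.

Apply Lemma~\ref{variation} with this $\phi$. For small $\tau>0$ the mass
of $\Psi_\tau$ is nonnegative and vanishes exactly at $y_0$, and
$\Psi_\tau(y_0)\ne R_g(y_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{projective}]
On the unit sphere, $1/\sin d_y$ solves $(-\Delta+1)v=0$ away from $y$
and its antipode, and it is invariant under the antipodal map. On
$\mathbb{RP}^3$ we therefore have $G_8=1/(32\pi\sin d_g)$ and
$A_8\equiv0$. By \eqref{resolvent}, a constant $\Psi>0$ has
$A_\Psi\ge0$ exactly when $\Psi\le8$. Theorem~\ref{main-iff} gives the
result.
\end{proof}

\end{document}
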